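# Faces of extended generalized permutahedra from a single maximal chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fløystad and Manchon proved that the non-empty faces of the extended generalized permutahedron of a submodular function $z$ are in bijection with the preorders conforming to $z$. We give a short, self-contained proof in full generality. The main observation is that a conforming topology is determined by any one of its maximal chains, by the same induction that justifies the greedy algorithm. The proof needs no dimension count, no product decomposition of faces and no theory of contractions of preorders.

## 1. The theorem

Let $I$ be a finite set and let $z:2^I\to\mathbb R\cup\{\infty\}$ be *submodular*: $z(\emptyset)=0$, $z(I)<\infty$, and
$$z(X)+z(Y)\ge z(X\cap Y)+z(X\cup Y)\qquad(X,Y\subseteq I).$$
For $x\in\mathbb R^I$ write $x(S)=\sum_{i\in S}x_i$. The *extended generalized permutahedron* of $z$ is
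$$\Pi(z)=\{x\in\mathbb R^I:\ x(I)=z(I),\ \ x(S)\le z(S)\text{ for all }S\subseteq I\}.$$
It may be unbounded and may contain lines.

A set $S$ is *tight* at $x$ if $x(S)=z(S)$. Let $\mathcal T(x)$ be the family of sets tight at $x$. For a family $\mathcal S$ of subsets of $I$ and a non-empty face $F$, put
$$\Phi(\mathcal S)=\{x\in\Pi(z):\mathcal S\subseteq\mathcal T(x)\},\qquad \Psi(F)=\bigcap_{x\in F}\mathcal T(x).$$

A *topology* is a family of subsets of $I$ that contains $\emptyset$ and $I$ and is closed under union and intersection. It defines a preorder: $j\le i$ if every open set containing $i$ contains $j$. The open sets are exactly the down-sets, since a down-set is the union of the smallest open neighbourhoods of its points. We identify topologies and preorders in this way.

For down-sets $A\subseteq B$ of finite value, put $z_{B/A}(E)=z(A\cup E)-z(A)$ for $E\subseteq B\setminus A$. Following [5, §7], a preorder *conforms* to $z$ if $z$ is finite on its down-sets and, for all down-sets $A\subseteq B$ and all decompositions $B\setminus A=C_1\sqcup C_2$, the following are equivalent:

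- (i) no element of $C_1$ is comparable to an element of $C_2$;
- (ii) $z_{B/A}(E)=z_{B/A}(E\cap C_1)+z_{B/A}(E\cap C_2)$ for all $E\subseteq B\setminus A$.

It is *compatible* with $z$ if we require only finiteness and (i)⇒(ii).

Substitute $X=A\cup C_1$, $Y=A\cup C_2$ and $U=A\cup E$. Then (i) says that $X$ and $Y$ are down-sets, and (ii) becomes
$$z(U)+z(X\cap Y)=z(U\cap X)+z(U\cap Y)\quad\text{whenever }X\cap Y\subseteq U\subseteq X\cup Y.\tag{1}$$
Say that the pair $(X,Y)$ *splits* if (1) holds. Thus a topology $\mathcal T$ on which $z$ is finite conforms exactly when, for all $X,Y\subseteq I$ with $X\cap Y,\ X\cup Y\in\mathcal T$,
$$X,Y\in\mathcal T\iff (X,Y)\text{ splits}.\tag{2}$$
Compatibility is the implication from left to right.

**Theorem.** *The maps $\Phi$ and $\Psi$ are mutually inverse, inclusion-reversing bijections between the topologies conforming to $z$ and the non-empty faces of $\Pi(z)$. Moreover, a topology $\mathcal T$ is compatible with $z$ if and only if $\Phi(\mathcal T)\neq\emptyset$.*

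This is [5, Theorem 8.4], together with the non-emptiness criterion of [5, Proposition 8.3].

## 2. Previous work and what is new

The greedy construction of points of $\Pi(z)$ and the lattice of tight sets go back to Edmonds [4] and Shapley [11]. Fujishige [7], [8, §3.3] described the faces by sublattices of tight sets and developed their structure theory, including maximal chains, connected components and dimensions. Postnikov, Reiner and Williams [9, §3] attach preorders to faces through the normal fan; see Aguiar and Ardila [1] for the unbounded setting. For finite $z$, Bach [2, Proposition 12] describes faces by ordered partitions with inseparable minors.

Fløystad and Manchon [5] introduced conforming preorders and proved the theorem in the form above, crediting its substance to [8, 9]. Their later rewriting [6] shifts to polyhedral geometry and obtains the preorder of a face from its normal cone. The proof in [5] is the only one I know of the statement in this form. It rests on four pieces of preparation:

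1. a criterion for splitting, with separate treatment of infinite values (Lemma 2.4);
2. factorization into indecomposables and the dimension of $\Pi(z)$ (Lemmas 2.3, 3.2, 3.4, Proposition 3.5, Corollary 3.6);
3. the description of faces as products (Propositions 7.4, 8.3);
4. contractions of preorders and their characterization by connected convex subsets (Proposition 6.8, Corollaries 6.9, 6.10, Proposition 7.10).

It then concludes by comparing dimensions of faces.

**What is new here is the proof.** Condition (2) allows membership in a conforming topology to be propagated from one maximal chain (Step 3 below). So it suffices to show that one chain stays maximal, and a single perturbation does this (Step 4). Item 1 is replaced by one line of inequalities, valid also for infinite values. The factorization, dimension, product and contraction results in items 2–4 are not needed. Section 4 recovers the last three as consequences.

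Two of the devices are classical. The lemma below abstracts the usual induction for the greedy algorithm. The perturbation $x+\varepsilon(e_i-e_j)$ is the standard exchange operation; compare [3], [8, Theorem 3.36] and [5, Proposition 3.5]. Everything we need about both is proved here.

The only outside fact we use is the basic description of faces: the non-empty faces of a polyhedron are the non-empty sets obtained by turning some of its defining inequalities into equalities [10, §8.3].

## 3. The proof

Every non-empty face $F$ has the form $\Phi(\mathcal S)$, so $\Phi(\Psi(F))=F$. Also,
$$\Psi(F)=\mathcal T(x)\quad\text{for some }x\in F.\tag{3}$$
Indeed, take $x\in F$ with the fewest tight sets. For $y\in F$, the tight sets at $(x+y)/2$ are those in $\mathcal T(x)\cap\mathcal T(y)$, so $\mathcal T(x)\subseteq\mathcal T(y)$.

Chains are ordered by inclusion. A maximal chain of a topology contains $\emptyset$ and $I$.

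**Lemma.** *Let $\mathcal C$ be a maximal chain of a topology $\mathcal L$. Let $\mathcal K\supseteq\mathcal C$ be a family of sets such that, for $X\in\mathcal L$ and $M\in\mathcal C$,*
$$X\cap M,\ X\cup M\in\mathcal K\ \Longrightarrow\ X\in\mathcal K.$$
*Then $\mathcal L\subseteq\mathcal K$.*

*Proof.* Otherwise take $X$ maximal in $\mathcal L\setminus\mathcal K$. Since $X\ne I$, there is a first $M\in\mathcal C$ not contained in $X$. By maximality of $\mathcal C$, the set $X\cap M$ is the predecessor of $M$, so it lies in $\mathcal K$. By maximality of $X$, so does $X\cup M$. Hence $X\in\mathcal K$, a contradiction. ∎

**Step 1.** *For every $x\in\Pi(z)$, the family $\mathcal T(x)$ is a conforming topology.*

The slack $s(S)=z(S)-x(S)$ is submodular and non-negative, so its zero set $\mathcal T(x)$ is a topology. Clearly $z$ is finite on it.

Suppose $X\cap Y$ and $X\cup Y$ are tight. Identity (1) always holds with $x$ in place of $z$. So $(X,Y)$ splits if and only if
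$$s(U)=s(U\cap X)+s(U\cap Y)\quad\text{whenever }X\cap Y\subseteq U\subseteq X\cup Y.$$
If this holds, taking $U=X\cup Y$ gives $s(X)=s(Y)=0$.

Conversely, let $s(X)=s(Y)=0$. Apply submodularity to the pairs $(U,X)$, $(U\cup X,Y)$ and $(U\cap X,U\cap Y)$, in that order. Since $(U\cup X)\cap Y=U\cap Y$, we get, in $[0,\infty]$,
$$s(U)\ \ge\ s(U\cap X)+s(U\cup X)\ \ge\ s(U\cap X)+s(U\cap Y)\ \ge\ s(U).$$
So the pair splits.

**Step 2.** *If $z$ is finite on a chain $\mathcal C$, then $\Phi(\mathcal C)\ne\emptyset$.*

By submodularity, $\mathcal L=\{S:z(S)<\infty\}$ is a topology. Enlarging $\mathcal C$, we may assume it is a maximal chain of $\mathcal L$. By prescribing the sum of $x$ on each successive difference of $\mathcal C$, choose $x\in\mathbb R^I$ such that $s=z-x$ vanishes on $\mathcal C$. For $X\in\mathcal L$ and $M\in\mathcal C$,
$$s(X)=s(X)+s(M)\ge s(X\cap M)+s(X\cup M).\tag{4}$$
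The Lemma with $\mathcal K=\{S:s(S)\ge0\}$ gives $x\in\Pi(z)$, so $x\in\Phi(\mathcal C)$.

**Step 3.** *If a conforming topology $\mathcal K$ contains a maximal chain of a compatible topology $\mathcal L$, then $\mathcal L\subseteq\mathcal K$. In particular, two conforming topologies with a common maximal chain are equal.*

Every pair of sets in $\mathcal L$ splits. So condition (2) for $\mathcal K$ supplies the hypothesis of the Lemma.

**Step 4.** *If $\mathcal T$ conforms and $\mathcal C$ is a maximal chain of $\mathcal T$, then $\Psi(\Phi(\mathcal C))=\mathcal T$.*

The face $F=\Phi(\mathcal C)$ is non-empty by Step 2. Choose $x\in F$ with $\mathcal T(x)=\Psi(F)$, by (3). By Steps 1 and 3, it suffices to show that $\mathcal C$ is a maximal chain of $\mathcal T(x)$.

Suppose instead that $A\subsetneq X\subsetneq B$, where $A,B$ are consecutive in $\mathcal C$ and $X\in\mathcal T(x)$. Put $Y=A\cup(B\setminus X)$, so that $X\cap Y=A$ and $X\cup Y=B$. Since $X\notin\mathcal T$, condition (2) for $\mathcal T$ shows that $(X,Y)$ does not split. Condition (2) for $\mathcal T(x)$ then shows that $Y\notin\mathcal T(x)$.

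Thus $Y$ is not a down-set for $\mathcal T(x)$. That is, there are $i\in Y$ and $j\notin Y$ such that every set tight at $x$ that contains $i$ also contains $j$. Applying this to $A$ and $B$ gives $i\notin A$ and $j\in B$. Hence
$$i\in B\setminus X,\qquad j\in X\setminus A.$$

Move from $x$ to $x'=x+\varepsilon(e_i-e_j)$, where $e_i,e_j$ are unit vectors and $\varepsilon>0$. No sum over a tight set increases. No sum over a member of $\mathcal C$ changes, because $i$ and $j$ both lie in $B\setminus A$. So $x'\in F$ for small $\varepsilon$. But $x'(X)=z(X)-\varepsilon$, contradicting $X\in\Psi(F)$.

**Conclusion.** By (3) and Step 1, $\Psi$ maps non-empty faces to conforming topologies. It is surjective by Step 4, and $\Phi$ is a left inverse. So the two maps are inverse bijections. Both reverse inclusion by definition.

If $\mathcal T$ is compatible and $\mathcal C$ is a maximal chain of it, Steps 1 and 3 give $\mathcal T\subseteq\mathcal T(x)$ for every $x\in\Phi(\mathcal C)$. Together with Step 2, this gives
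$$\Phi(\mathcal T)=\Phi(\mathcal C)\ne\emptyset.\tag{5}$$
Conversely, if $x\in\Phi(\mathcal T)$, then $\mathcal T\subseteq\mathcal T(x)$, so $\mathcal T$ is compatible by Step 1. This proves the Theorem. ∎

## 4. Consequences

Nothing in this section is used above. We recover the dimension formula, the product formula and the description of the face order, which in [5] are inputs to the proof.

Regard preorders as sets of pairs, and write $\mathcal T_P$ for the topology of $P$. The *bubbles* of $P$ are the classes of the equivalence relation $i\le j\le i$. A chain of down-sets from $\emptyset$ to $I$ is maximal exactly when its successive differences are bubbles.

A preorder $Q$ is a *contraction* of $P$, written $P\blacktriangleleft Q$, if $Q=P\vee R^{\mathrm{op}}$ for some preorder $R\subseteq P$. Here $\vee$ denotes the transitive closure of the union.

**Corollary.**

- (a) *If $P$ conforms and has $k$ bubbles, then $\dim\Phi(\mathcal T_P)=|I|-k$.*
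- (b) *If $P$ is compatible and $A_0\subsetneq\dots\subsetneq A_k$ is a maximal chain of $\mathcal T_P$, then $\Phi(\mathcal T_P)=\prod_{r=1}^k\Pi(z_{A_r/A_{r-1}})$.*
- (c) *If $P$ conforms, then $P\blacktriangleleft Q$ if and only if $Q$ conforms and $P\subseteq Q$. Hence inclusion of faces corresponds to $\blacktriangleleft$.*

*Proof.* (a) Choose $x\in\Pi(z)$ with $\mathcal T(x)=\mathcal T_P$. Near $x$, the face coincides with the affine space defined by $y(S)=z(S)$ for $S\in\mathcal T_P$. Each down-set is a union of bubbles, and each bubble is a difference of nested down-sets. So these equations have rank $k$.

(b) A point $x$ lies in the product exactly when $s=z-x$ vanishes on the chain and is non-negative on all sets between consecutive members. By (5), it suffices to show that this forces $s\ge0$ everywhere. Otherwise take a maximal $X$ with $s(X)<0$, and the first member $M$ of the chain not contained in $X$. Both terms on the right of (4) are then non-negative, a contradiction.

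(c) Choose $x$ as in (a). Given $R\subseteq P$, put $v=\sum_{j\le_R i}(e_i-e_j)$. For $S\in\mathcal T_P$ we have $v(S)\le0$, with equality exactly when $S$ is also a down-set of $R^{\mathrm{op}}$. So for small $\varepsilon>0$ the point $x+\varepsilon v$ lies in $\Pi(z)$, and its tight sets are the down-sets of $P\vee R^{\mathrm{op}}$. By Step 1, every contraction of $P$ conforms.

Conversely, let $Q\supseteq P$ conform. Put $R=P\cap Q^{\mathrm{op}}$ and $Q'=P\vee R^{\mathrm{op}}$. Then $Q'\subseteq Q$, and $Q'$ conforms by the previous paragraph.

Let $C=B\setminus A$ be a bubble of $Q$, with $A\subseteq B$ in $\mathcal T_Q$. The restriction of $P$ to $C$ is connected. Indeed, a disconnection $C=C_1\sqcup C_2$ would make $(A\cup C_1,A\cup C_2)$ split. By (2), $A\cup C_1$ would then be a down-set of $Q$ cutting a bubble.

All $P$-relations inside $C$ belong to $R$, so $C$ is also a bubble of $Q'$. A maximal chain of $\mathcal T_Q$ is therefore maximal in $\mathcal T_{Q'}$, and Step 3 gives $Q=Q'$. ∎

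**Remark on notation.** In [5], conformity is phrased using the notation $z_C$ for $z_{B/A}$, where $C=B\setminus A$. This agrees with Section 1 because, for a compatible preorder, $z_{B/A}$ depends only on $C$. To see this, let $C=B'\setminus A'$ be another presentation by nested down-sets, and put $D=A\cap A'$. The sets $A$ and $B\cap B'=D\cup C$ are down-sets, so they form a splitting pair. For $E\subseteq C$, identity (1) with $U=A\cup E$ gives
$$z(A\cup E)-z(A)=z(D\cup E)-z(D),$$
and the right side is symmetric in $A$ and $A'$.
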